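\documentclass[11pt, twoside, leqno]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\allowdisplaybreaks

\newcommand{\cx}{\mathcal X}
\newcommand{\sci}{\mathscr I}
\newcommand{\zz}{\mathbb Z}
\newcommand{\hona}{H^1_{\rm at}(\mathcal X)}
\newcommand{\lon}{L^1(\mathcal X)}
\newcommand{\ltw}{L^2(\mathcal X)}
\newcommand{\ls}{\lesssim}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{\Large\bf A Short Proof of the Wavelet Characterizations of $H^1$
on Spaces of Homogeneous Type
\footnotetext{\hspace{-0.35cm}2020 {\it Mathematics Subject Classification}.
Primary 42B30; Secondary 42C40, 30L99.
\endgraf{\it Key words and phrases}. doubling measure, atomic Hardy space,
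wavelet, square function, unconditional basis.}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\vspace{-1.2cm}

\begin{center}
\begin{minipage}{12cm}
{\small{\bf Abstract}\quad Let $\mu$ be a doubling measure on a metric space
$(\cx,d)$. X. Fu and D. Yang characterized the atomic Hardy space $\hona$ by the
unconditional convergence of expansions in the Auscher--Hyt\"onen wavelets and by
three square functions. Via medians of a square function with respect to suitable
probability measures, this article gives a short proof of their theorem that treats
the three square functions at once. The proof uses no Calder\'on--Zygmund theory,
maximal function, reproducing formula, duality theorem or lower bound for the wavelets.}
\end{minipage}
\end{center}

\section{Introduction}\label{s1}

Since the work of Fefferman and Stein \cite{fs}, descriptions by square functions
have been a basic part of the theory of Hardy spaces. On Euclidean spaces, Meyer
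\cite[Chapter 5]{m92} described $H^1$ through the size of wavelet coefficients, and
also as the space of integrable functions whose wavelet series converge
unconditionally in $L^1$; see also \cite[Chapter 8]{w97}.

Coifman and Weiss \cite{cw77} defined Hardy spaces, by means of atoms, on spaces of
homogeneous type. A metric space $(\cx,d)$ with a Borel measure $\mu$ is called a
\emph{metric measure space of homogeneous type} if every ball
$B(x,r):=\{y\in\cx:\ d(x,y)<r\}$ has finite positive measure and there are positive
constants $C$ and $n$ such that
\begin{equation}\label{doub}
\mu(B(x,tr))\le Ct^n\mu(B(x,r))\qquad(x\in\cx,\ r>0,\ t\ge1).
\end{equation}
On such spaces, Auscher and Hyt\"onen \cite{ah13} constructed orthonormal bases of
H\"older continuous wavelets with exponential decay.

Fu and Yang \cite[Theorem 4.4]{fy} extended Meyer's characterizations to these bases.
Their proof uses a pointwise lower bound for the wavelets, the molecular
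characterization of $\hona$, the boundedness of Calder\'on--Zygmund operators on
$\hona$, the dyadic differentiation theorem and the Fefferman--Stein vector-valued
maximal inequality. Another line of work concerns the square function built on dyadic
cubes. Han, Li and Ward \cite{hlw} defined Hardy spaces by this function and proved
Plancherel--P\'olya inequalities. Han, Han and Li \cite[Theorem 1.1]{hhl} and He et al.\
\cite[Section 6]{hhllyy} identified these spaces with the atomic ones by means of
Calder\'on reproducing formulae. Those articles also treat exponents $p<1$, which we do
not consider.

In this article we prove the whole theorem of Fu and Yang (Theorem \ref{main} below)
directly. Apart from the existence of the wavelets and the cubes that occur in its
statement, we quote only elementary facts about Banach spaces and the Khintchine
inequality. The main simplification is the following. Each of the three square
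functions has, up to constants, the form $S=(\sum_i|\lambda_ig_i|^2)^{1/2}$ with
$\|g_i\|_2=1$. We sort the indices $i$ according to the median of $S$ with respect to the
\emph{probability measure} $|g_i|^2\,d\mu$. The coefficients in each class are then
controlled by $S$ by the very definition of a median, so one never needs to know where
$g_i$ is large. An upper bound for $g_i$ and a finite Vitali selection do the rest.

Sorting coefficients by the level sets of a square function is a classical idea. It
appears in Chang and Fefferman \cite{cf} and, for wavelets, in \cite[Chapter 5]{m92},
\cite[Proposition 8.15]{w97} and \cite[Lemma 4.8]{fy}, which are the closest
antecedents of Proposition \ref{syn}. Quantiles of square functions on cubes, and the
replacement of cubes by subsets of comparable measure, are used by Frazier and Jawerth
\cite{fj}. Lemma \ref{mol} is a crude form of the molecular estimate of \cite{cw77}, and
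the division of the coefficients of an atom in Proposition \ref{ana} follows
\cite[Proposition 8.8]{w97} and \cite[Lemma 3.7]{fy}. None of these results is assumed here.

As in \cite{fy}, the space $(\cx,d,\mu)$ is always a non-atomic metric measure space of
homogeneous type with infinite diameter, and Borel measures are understood as in
\cite{ah15}.

The article is arranged as follows.

Section \ref{s2} recalls the wavelets and records the consequences of \eqref{doub} that we need.

Section \ref{s3} proves the two square function inequalities, for a general family
$\{g_i\}$, and deduces that the wavelets are an unconditional basis of $\hona$.

Section \ref{s4} derives the characterizations by making three choices of $\{g_i\}$.

We end with some notation. A ball $B$ comes with a center $c_B$ and a radius $r_B$, and
$tB:=B(c_B,tr_B)$. We write $\chi_E$ for the indicator of $E$, $\|\cdot\|_p$ for the norm of
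$L^p(\cx)$, and $\langle f,h\rangle:=\int_\cx f\overline h\,d\mu$. The relation $a\ls b$ means
$a\le Cb$, where $C$ depends only on the constants in \eqref{doub}, Theorem \ref{ah} and
Definition \ref{adm}, and on the parameters $\delta$ and $\epsilon_0$ fixed below. The relation
$a\sim b$ means $a\ls b\ls a$.

\section{Preliminaries on Wavelets and Square Functions}\label{s2}

Fix $\delta\in(0,10^{-3}]$ and the reference points of \cite[Section 2]{ah13}. These form
sets $\mathscr X^k=\{x^k_\alpha\}_\alpha$, $k\in\zz$, such that $\mathscr X^k\subset\mathscr X^{k+1}$,
distinct points of $\mathscr X^k$ are at distance at least $\delta^k$, and
$d(x,\mathscr X^k)<2\delta^k$ for all $x\in\cx$. By \cite[Theorem 2.2]{hk}, they are the centers
of nested partitions $\{Q^k_\alpha\}_\alpha$ of $\cx$ into \emph{dyadic cubes} satisfying
\begin{equation}\label{cube}
B(x^k_\alpha,\delta^k/3)\subset Q^k_\alpha\subset B(x^k_\alpha,4\delta^k).
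\end{equation}
Let $\sci_k$ be the set of triples $i=(k,\alpha,\beta)$ such that
$x^{k+1}_\beta\in Q^k_\alpha\setminus\mathscr X^k$, and let $\sci:=\bigcup_{k\in\zz}\sci_k$. This is
the countable index set of \cite{fy}. For such a triple, put
$$
y_i:=x^{k+1}_\beta,\qquad r_i:=\delta^k,\qquad B_i:=B(y_i,r_i),\qquad Q_i:=Q^k_\alpha.
$$
The map $i\mapsto y_i$ is a bijection from $\sci_k$ onto $\mathscr X^{k+1}\setminus\mathscr X^k$.

\begin{theorem}[{\cite[Theorem 7.1]{ah13}}]\label{ah}
There are an orthonormal basis $\psi=\{\psi_i\}_{i\in\sci}$ of $\ltw$ and constants
$C,\nu>0$ and $\eta\in(0,1]$ such that, for all $i\in\sci$ and all $x,x'\in\cx$ with
$d(x,x')\le r_i$, one has $\int_\cx\psi_i\,d\mu=0$,
\begin{align}
|\psi_i(x)|&\le C[\mu(B_i)]^{-1/2}e^{-\nu d(x,y_i)/r_i},\label{size}\\
|\psi_i(x)-\psi_i(x')|&\le C[\mu(B_i)]^{-1/2}\left[\frac{d(x,x')}{r_i}\right]^\eta
e^{-\nu d(x,y_i)/r_i}.\label{hold}
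\end{align}
\end{theorem}

Each $\psi_i$ is bounded, so the sequence $\widehat f:=\{\langle f,\psi_i\rangle\}_{i\in\sci}$ is
defined for every $f\in\lon$. For a ball $B$ and $i\in\sci$, let
$$
w_B(x):=1+\frac{d(x,c_B)}{r_B},\qquad w_i:=w_{B_i},\qquad\gamma:=n+1.
$$
We use \eqref{size} and \eqref{hold} only with the exponential replaced by
$[w_i(x)]^{-2\gamma}$, which dominates it up to a constant.

\begin{definition}\label{adm}
A family $g=\{g_i\}_{i\in\sci}$ of measurable functions is \emph{admissible} if there is a
constant $K$ such that, for all $i\in\sci$,
$$
\|g_i\|_2=1\qquad\text{and}\qquad|g_i|\le K[\mu(B_i)]^{-1/2}w_i^{-2\gamma}.
$$
The \emph{square function} of a complex sequence $\lambda=\{\lambda_i\}_{i\in\sci}$ is
$$
S_g(\lambda):=\Big(\sum_{i\in\sci}|\lambda_i|^2|g_i|^2\Big)^{1/2}.
$$
\end{definition}

In particular, $\psi$ is admissible. The position of an index $i$ relative to a ball $B$ is measured by
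$$
\tau_i(B):=\left(\min\left\{\frac{r_i}{r_B},\frac{r_B}{r_i}\right\}\right)^\eta[w_i(c_B)]^{-\gamma}.
$$
Let $U_0(B):=B$ and $U_j(B):=2^jB\setminus2^{j-1}B$ for $j\ge1$. Then $w_B\ge2^{j-1}$ on $U_j(B)$
for all $j\ge0$.

\begin{lemma}\label{geo}
For every ball $B$, every admissible family $g$ and every $i\in\sci$,
\begin{enumerate}
\item[\rm(i)] $\int_\cx w_B^{-\gamma}\,d\mu\ls\mu(B)$;
\item[\rm(ii)] $\|g_i\|_1\ls[\mu(B_i)]^{1/2}$ and $\|g_iw_i^\gamma\|_2\ls1$;
\item[\rm(iii)] $\sum_{l\in\sci}\tau_l(B)\ls1$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{doub}, the integral over $U_j(B)$ in (i) is $\ls2^{-j\gamma}2^{jn}\mu(B)=2^{-j}\mu(B)$.
This gives (i), and (ii) follows from (i) for $B_i$.

For (iii), fix $k\in\zz$ and let $D:=B(c_B,\delta^k)$. The balls $B(y_l,\delta^{k+1}/2)$ with
$l\in\sci_k$ and $y_l\in2^jD$ are disjoint subsets of $2^{j+1}D$. Each has measure
$\gtrsim2^{-jn}\mu(2^{j+1}D)$, because $2^{j+1}D\subset B(y_l,2^{j+2}\delta^k)$. Hence their number is
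$\ls2^{jn}$. Since $w_l(c_B)=w_D(y_l)$, we get
$$
\sum_{l\in\sci_k}[w_l(c_B)]^{-\gamma}\ls\sum_{j\ge0}2^{-j\gamma}2^{jn}\ls1.
$$
The remaining sum over $k$ consists of two geometric series.
\end{proof}

\section{Square Function Estimates and an Unconditional Basis of $\hona$}\label{s3}

We begin with the definition of the Hardy space from \cite{cw77}.

\begin{definition}
An \emph{atom} is a function $a$ that vanishes outside some ball $B$ and satisfies
$\|a\|_2\le[\mu(B)]^{-1/2}$ and $\int_\cx a\,d\mu=0$. The space $\hona$ consists of all sums
$f=\sum_jt_ja_j$, taken in $\lon$, of atoms $a_j$ with $\sum_j|t_j|<\infty$. The norm
$\|f\|_{\hona}$ is the infimum of $\sum_j|t_j|$ over all such representations.
\end{definition}

Atoms satisfy $\|a\|_1\le1$. It follows from the definition that $\|f\|_1\le\|f\|_{\hona}$, that
$\hona$ is complete, and that the linear span of the atoms is dense in it. By \cite{cw77},
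$L^q$-atoms with any $q\in(1,\infty]$ define the same space with an equivalent norm.

A series $\sum_{i\in\sci}v_i$ in a Banach space \emph{converges unconditionally} if it converges
in every order. By \cite[Proposition 1.c.1]{lt}, this holds if and only if
\begin{equation}\label{unc}
\begin{gathered}
\text{for each $\varepsilon>0$ there is a finite $F_0\subset\sci$ such that}\\
\Big\|\sum_{i\in F}v_i\Big\|<\varepsilon\quad\text{for all finite }F\subset\sci\setminus F_0.
\end{gathered}
\end{equation}
The sum then depends neither on the order nor on the grouping of the terms.

\begin{lemma}\label{mol}
Let $B$ be a ball and let $hw_B^\gamma\in\ltw$. Then
$\|h\|_1\ls[\mu(B)]^{1/2}\|hw_B^\gamma\|_2$. If moreover $\int_\cx h\,d\mu=0$, then $h\in\hona$ and
$\|h\|_{\hona}$ satisfies the same bound.
\end{lemma}

\begin{proof}
The first bound follows from the Cauchy--Schwarz inequality and Lemma \ref{geo}(i).
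If $\int_\cx h\,d\mu=0$, then $h=\sum_{j\ge0}h_j$ in $\lon$, where
$$
h_j:=h\chi_{U_j(B)}-\frac{\chi_B}{\mu(B)}\int_{U_j(B)}h\,d\mu.
$$
The function $h_j$ has integral zero and vanishes outside $2^jB$. So it is an atom multiplied by
$$
[\mu(2^jB)]^{1/2}\|h_j\|_2\le\frac{2\mu(2^jB)}{[\mu(B)]^{1/2}}\|h\chi_{U_j(B)}\|_2
\ls2^{jn}2^{-j\gamma}[\mu(B)]^{1/2}\|hw_B^\gamma\|_2.
$$
These numbers are summable, since $\gamma=n+1$.
\end{proof}

The next lemma is used in both square function inequalities. For a ball $B$, let
$$
\sci(B):=\{i\in\sci:\ y_i\in B,\ r_i\le r_B\}.
$$

\begin{lemma}\label{block}
Let $g$ be admissible and let $\lambda\in\ell^2(\sci)$ vanish outside $\sci(B)$. Then
\begin{enumerate}
\item[\rm(i)] $\|S_g(\lambda)\|_1\ls[\mu(B)]^{1/2}\|\lambda\|_{\ell^2}$;
\item[\rm(ii)] if $\lambda$ is finitely supported, then
$\|\sum_i\lambda_i\psi_i\|_{\hona}\ls[\mu(B)]^{1/2}\|\lambda\|_{\ell^2}$.
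\end{enumerate}
\end{lemma}

\begin{proof}
Let $i\in\sci(B)$ and $x\notin2B$. Then $d(x,y_i)\ge r_B$, and so
$$
r_Bw_B(x)\le2r_B+d(x,y_i)\le3r_iw_i(x).
$$
Also $w_i(c_B)\le2r_B/r_i$, whence $(r_i/r_B)^{2\gamma}\le2^\gamma\tau_i(B)$. By Lemma \ref{geo}, the
function $G:=(\sum_{i\in\sci(B)}|g_i|^2)^{1/2}$ therefore satisfies
$$
\int_{\cx\setminus2B}G^2w_B^{2\gamma}\,d\mu
\ls\sum_{i\in\sci(B)}\left(\frac{r_i}{r_B}\right)^{2\gamma}\|g_iw_i^\gamma\|_2^2
\ls\sum_{i\in\sci}\tau_i(B)\ls1.
$$
For (i), let $h:=S_g(\lambda)$. For (ii), take $g=\psi$ and let $h:=\sum_i\lambda_i\psi_i$, which has
integral zero. In both cases $\|h\|_2=\|\lambda\|_{\ell^2}$ and $|h|\le\|\lambda\|_{\ell^2}G$. We use the
equality on $2B$, where $w_B\le3$, and the inequality outside $2B$. This gives
$\|hw_B^\gamma\|_2\ls\|\lambda\|_{\ell^2}$, and Lemma \ref{mol} applies.
\end{proof}

\begin{proposition}\label{ana}
If $g$ is admissible and $f\in\hona$, then $\|S_g(\widehat f\,)\|_1\ls\|f\|_{\hona}$.
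\end{proposition}

\begin{proof}
If $f=\sum_jt_ja_j$ in $\lon$, then $\widehat f=\sum_jt_j\widehat a_j$ coordinatewise, and hence
$S_g(\widehat f\,)\le\sum_j|t_j|S_g(\widehat a_j)$. So it suffices to consider an atom $a$, with ball
$B$. We claim that
\begin{equation}\label{far}
[\mu(B_i)]^{1/2}|\langle a,\psi_i\rangle|\ls\tau_i(B)\qquad\text{for all }i\notin\sci(2B).
\end{equation}
If $r_i>r_B$, then $\int_\cx a\,d\mu=0$ and $\|a\|_1\le1$ give
$|\langle a,\psi_i\rangle|\le\sup_B|\psi_i(c_B)-\psi_i|$, and \eqref{far} follows from \eqref{hold}.
If $r_i\le r_B$, then $y_i\notin2B$. Thus $w_i\ge w_i(c_B)/2$ on $B$, and $w_i(c_B)\ge r_B/r_i$. By
\eqref{size}, the left side of \eqref{far} is
$$
\ls[w_i(c_B)]^{-2\gamma}\le(r_i/r_B)^\gamma[w_i(c_B)]^{-\gamma}\le\tau_i(B).
$$
This proves the claim. Now Lemma \ref{block}(i), the Bessel inequality and Lemma \ref{geo} yield
\begin{align*}
\|S_g(\widehat a)\|_1&\le\|S_g(\widehat a\chi_{\sci(2B)})\|_1
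+\sum_{i\notin\sci(2B)}|\langle a,\psi_i\rangle|\,\|g_i\|_1\\
&\ls[\mu(2B)]^{1/2}\|a\|_2+\sum_{i\in\sci}\tau_i(B)\ls1.\qedhere
\end{align*}
\end{proof}

We turn to the converse inequality, which is the main step.

\begin{proposition}\label{syn}
If $g$ is admissible and $\lambda$ is finitely supported, then
$$
\Big\|\sum_{i\in\sci}\lambda_i\psi_i\Big\|_{\hona}\ls\|S_g(\lambda)\|_1.
$$
\end{proposition}

\begin{proof}
Let $S:=S_g(\lambda)$ and, for $m\in\zz$, let $\Omega_m:=\{x\in\cx:\ S(x)>2^m\}$. Consider the probability
measures $p_i(E):=\int_E|g_i|^2\,d\mu$. The function $S$ is bounded and, when $\lambda_i\ne0$, it is
positive $p_i$-almost everywhere. Hence the sets
$$
F_m:=\left\{i\in\sci:\ \lambda_i\neq0,\ p_i(\Omega_m)>\tfrac12\ge p_i(\Omega_{m+1})\right\}
$$
partition the support of $\lambda$. Fix $m$. The second inequality in the definition of $F_m$ gives
\begin{equation}\label{energy}
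\sum_{i\in F_m}|\lambda_i|^2\le2\sum_{i\in F_m}|\lambda_i|^2p_i(\cx\setminus\Omega_{m+1})
\le2\int_{\cx\setminus\Omega_{m+1}}S^2\,d\mu.
\end{equation}

To use the first inequality, choose by Lemma \ref{geo}(ii) a constant $A\ge1$, independent of $\lambda$
and $m$, such that $p_i(\cx\setminus AB_i)\le A^{-2\gamma}\|g_iw_i^\gamma\|_2^2\le1/4$ for all $i\in\sci$.
Then
\begin{equation}\label{dense}
\frac14\le p_i(\Omega_m\cap AB_i)\le K^2\,\frac{\mu(\Omega_m\cap AB_i)}{\mu(B_i)}\qquad(i\in F_m).
\end{equation}
Go through the finite set $F_m$ in order of decreasing $r_i$, and select $i$ whenever $AB_i$ is disjoint
from $AB_l$ for all $l$ selected earlier. Let $L$ be the set of selected indices. For each $i\in F_m$
there is an $l\in L$ with $r_i\le r_l$ and $AB_i\cap AB_l\neq\emptyset$, so that $i\in\sci(2AB_l)$. Thus
$F_m$ is a disjoint union of sets $J_l\subset\sci(2AB_l)$, $l\in L$. As the balls $AB_l$, $l\in L$, are
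disjoint, \eqref{doub} and \eqref{dense} give $\sum_{l\in L}\mu(2AB_l)\ls\mu(\Omega_m)$.

By Lemma \ref{block}(ii), the inequality $st\le2^ms^2+2^{-m}t^2$ and \eqref{energy},
\begin{align*}
\Big\|\sum_{i\in F_m}\lambda_i\psi_i\Big\|_{\hona}
&\ls\sum_{l\in L}[\mu(2AB_l)]^{1/2}\Big(\sum_{i\in J_l}|\lambda_i|^2\Big)^{1/2}\\
&\ls2^m\mu(\Omega_m)+2^{-m}\int_{\cx\setminus\Omega_{m+1}}S^2\,d\mu.
\end{align*}
It remains to sum over $m$. Wherever $S>0$, we have
$$
\sum_{m:\ 2^m<S}2^m\le2S\qquad\text{and}\qquad\sum_{m:\ 2^{m+1}\ge S}2^{-m}S^2\le4S,
$$
while the set where $S=0$ contributes nothing. So the sum is $\ls\|S\|_1$.
\end{proof}

\begin{theorem}\label{basis}
Let $g$ be an admissible family.
\begin{enumerate}
\item[\rm(i)] If $S_g(\lambda)\in\lon$, then $\sum_{i\in\sci}\lambda_i\psi_i$ converges unconditionally
in $\hona$, and its sum has norm $\ls\|S_g(\lambda)\|_1$.
\item[\rm(ii)] If $f\in\hona$, then $\sum_{i\in\sci}\langle f,\psi_i\rangle\psi_i$ converges
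unconditionally to $f$ in $\hona$, and $\|f\|_{\hona}\sim\|S_g(\widehat f\,)\|_1$.
\end{enumerate}
In particular, $\{\psi_i\}_{i\in\sci}$ is an unconditional basis of $\hona$.
\end{theorem}

\begin{proof}
Let finite sets $E_N$ increase to $\sci$. If $S_g(\lambda)\in\lon$, then
$\|S_g(\lambda\chi_{\sci\setminus E_N})\|_1\to0$ by dominated convergence. Proposition \ref{syn}, applied to
$\lambda\chi_F$ for finite $F\subset\sci\setminus E_N$, gives \eqref{unc}. Applied to $\lambda\chi_{E_N}$, it
gives the norm bound. This proves (i).

By (i) and Proposition \ref{ana}, the formula $Pf:=\sum_i\langle f,\psi_i\rangle\psi_i$ defines a linear
operator on $\hona$ with
$$
\|Pf\|_{\hona}\ls\|S_g(\widehat f\,)\|_1\ls\|f\|_{\hona}.
$$
For an atom $a$, the partial sums converge to $Pa$ in $\lon$ and to $a$ in $\ltw$, so $Pa=a$. By density
$P$ is the identity, which proves (ii). Finally, if $f=\sum_i\lambda_i\psi_i$ in $\hona$, and hence in
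$\lon$, then pairing with the bounded function $\psi_l$ gives $\lambda_l=\langle f,\psi_l\rangle$. So the
expansion is unique.
\end{proof}

\section{The Wavelet Characterizations of $\hona$}\label{s4}

We need the Khintchine inequality (see \cite[Theorem 2.b.3]{lt}): there is an absolute constant $C$
such that, for all finite families $\{z_i\}_{i\in F}$ of complex numbers,
\begin{equation}\label{khin}
\Big(\sum_{i\in F}|z_i|^2\Big)^{1/2}\le C\,\mathbb E\Big|\sum_{i\in F}\varepsilon_iz_i\Big|,
\end{equation}
where $\mathbb E$ is the average over all choices of signs $\varepsilon_i\in\{-1,1\}$.

Fix any $\epsilon_0\in(0,1]$ and let $W_i:=B(y_i,\epsilon_0r_i)$. The following is
\cite[Theorem 4.4]{fy}. There $\epsilon_0$ is a particular small constant, supplied by the lower bound
for the wavelets; here it is arbitrary.

\begin{theorem}\label{main}
Let $f\in\lon$ satisfy $f=\sum_{i\in\sci}\langle f,\psi_i\rangle\psi_i$ in $\lon$, for some order of
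summation. Then the following five conditions are equivalent:
\begin{enumerate}
\item[\rm(i)] $f\in\hona$;
\item[\rm(ii)] the series $\sum_{i\in\sci}\langle f,\psi_i\rangle\psi_i$ converges unconditionally in $\lon$;
\item[\rm(iii)] $\displaystyle\|f\|_{\rm(iii)}:=\Big\|\Big(\sum_{i\in\sci}|\langle f,\psi_i\rangle|^2
|\psi_i|^2\Big)^{1/2}\Big\|_1<\infty$;
\item[\rm(iv)] $\displaystyle\|f\|_{\rm(iv)}:=\Big\|\Big(\sum_{i\in\sci}|\langle f,\psi_i\rangle|^2
\frac{\chi_{Q_i}}{\mu(Q_i)}\Big)^{1/2}\Big\|_1<\infty$;
\item[\rm(v)] $\displaystyle\|f\|_{\rm(v)}:=\Big\|\Big(\sum_{i\in\sci}|\langle f,\psi_i\rangle|^2
\frac{\chi_{W_i}}{\mu(Q_i)}\Big)^{1/2}\Big\|_1<\infty$.
\end{enumerate}
Furthermore, each of $\|\cdot\|_{\rm(iii)}$, $\|\cdot\|_{\rm(iv)}$ and $\|\cdot\|_{\rm(v)}$ is a norm on
$\hona$ equivalent to $\|\cdot\|_{\hona}$.
\end{theorem}

\begin{proof}
Let $i=(k,\alpha,\beta)$. Since $y_i\in Q_i$, \eqref{cube} shows that $Q_i\subset8B_i$ and
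$B_i\subset B(x^k_\alpha,5\delta^k)$. By \eqref{doub} and \eqref{cube},
$\mu(Q_i)\sim\mu(B_i)\sim\mu(W_i)$. Also $w_i\le9$ on $Q_i\cup W_i$. Hence the three families
$$
\{\psi_i\}_{i\in\sci},\qquad\big\{[\mu(Q_i)]^{-1/2}\chi_{Q_i}\big\}_{i\in\sci},\qquad
\big\{[\mu(W_i)]^{-1/2}\chi_{W_i}\big\}_{i\in\sci}
$$
are admissible, and the corresponding quantities $\|S_g(\widehat f\,)\|_1$ are comparable to
$\|f\|_{\rm(iii)}$, $\|f\|_{\rm(iv)}$ and $\|f\|_{\rm(v)}$, respectively.

Theorem \ref{basis}(ii) now shows that (i) implies (ii), (iii), (iv) and (v). It also gives the last
assertion, because the three functionals are homogeneous and, by the Minkowski inequality, subadditive.

If one of (iii), (iv) and (v) holds, then by Theorem \ref{basis}(i) the wavelet series of $f$ converges
unconditionally in $\hona$ to some $h\in\hona$. It then converges to $h$ in $\lon$ in every order, so
$f=h$ and (i) holds.

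Finally, assume (ii). By \eqref{unc}, the sums $\sum_{i\in F}\langle f,\psi_i\rangle\psi_i$ over finite
sets $F$ are bounded in $\lon$, say by $M$. A signed sum is a difference of two such sums. Integrating
\eqref{khin}, we obtain
$$
\|S_\psi(\widehat f\chi_F)\|_1\le C\,\mathbb E\Big\|\sum_{i\in F}\varepsilon_i
\langle f,\psi_i\rangle\psi_i\Big\|_1\le2CM.
$$
Letting $F$ increase to $\sci$ gives (iii) by monotone convergence. The proof is complete.
\end{proof}

\begin{remark}
The argument also covers a quasi-metric $\rho$. By \cite[Theorem 2]{ms}, there are $\theta\in(0,1]$ and a
metric $d$ with $d\sim\rho^\theta$. Passing from $\rho$ to $d$ preserves the doubling condition and, up to
equivalence of norms, the space $\hona$. Take the wavelets and cubes associated with $\rho$, and put
$r_i:=\delta^{k\theta}$ for $i\in\sci_k$. The points $y_i$ of one generation are then $cr_i$-separated for
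$d$, with a fixed $c>0$. The sets $Q_i$ and $W_i$ lie in a fixed dilate of the $d$-ball $B_i$ and have
measure comparable to $\mu(B_i)$. The decay in \cite[Theorem 7.1]{ah13} is faster than any power, so
\eqref{size} and \eqref{hold} hold with $[w_i(x)]^{-2\gamma}$ in place of the exponential; for pairs with
$d(x,x')\sim r_i$, the second estimate follows from the first. Together with orthonormality, completeness
and the vanishing integrals, these are the only properties used above.
\end{remark}

\end{document}
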